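# On the cross-coupling of non-identical Rulkov neural maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cross-coupling of Rulkov maps introduced by Disca, who obtained a generalized snap-back repeller for two identical neurons, under a closeness assumption and outside an unspecified set of parameters. We prove that two different neurons whose external currents have the same sign admit such a repeller, hence Devaney chaos, once the product of their gains exceeds a constant depending only on the currents. The slow rates are arbitrary in $(0,1)$. For small rates and negative currents, the constant can be taken equal to the product of the two single-neuron thresholds, which we compute. For identical neurons we remove the exceptional set. Finally, for $N$ different neurons we prove Devaney chaos and an entropy bound arbitrarily close to $N\log 2$, under conditions independent of $N$.

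**Keywords:** coupled Rulkov maps; snap-back repeller; transversal homoclinic orbit; topological entropy

**MSC 2020:** 37C29; 37D45; 37N25; 39A33

## 1. Introduction

Discrete maps reproduce much of the activity of a neuron with very few variables [1]. A standard example is the chaotic Rulkov map [2]
$$
R:\qquad x_{n+1}=\alpha f(x_n)+y_n,\qquad y_{n+1}=y_n-\mu(x_n-\sigma),\qquad f(x)=\frac1{1+x^2}. \tag{1}
$$
We call $\alpha>0$ the gain, $\mu\in(0,1)$ the rate and $\sigma\in\mathbb R$ the current. Ge and Cao [3] found parameters for which (1) has a snap-back repeller in the sense of Marotto [4].

Disca [5] recently coupled two such maps by exchanging their nonlinear terms. The main theorem of [5] states that a snap-back repeller of (1) lifts to a generalized snap-back repeller, in the sense of Shiraiwa and Kurata [6], for two *identical* neurons. It requires a repeller of order two, a returning point close to the fixed point and a non-resonance condition, and it excludes an undetermined set of parameters. Nearly identical neurons are reached there by perturbation. The cases of different neurons and of $N$ neurons are left open.

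In this work we treat both cases, without relying on the theorem of [5]. Identical neurons carry a copy of (1) on the invariant diagonal. Different neurons do not, so a homoclinic orbit has to be constructed. The difficulty is that the slow directions become neutral when the rates decrease or the gains increase. We handle it by working in $\ell^2(\mathbb Z)$, where the relevant linear operator satisfies bounds that are uniform in the rates.

Several ideas are borrowed. The link between transversality and the variational equation is due to Palmer [7]. Inverting the nonlinearity along prescribed branches comes from the anti-integrable limit of Aubry and Abramovici [8]. The passage to small rates follows Anselone's theory of strongly convergent operators [9]. The entropy bound adapts the covering argument for blenders of Bonatti and Díaz [10]; see [11] for related bounds in coupled map networks.

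The paper is organized as follows. Section 2 rewrites the model as an equation for sequences. Section 3 contains the main theorem and the case of identical neurons. Section 4 deals with $N$ neurons, and Section 5 gives our conclusions. The estimates used in the main proof are derived in Appendix A.

## 2. Cross-coupling of Rulkov maps

The system introduced in [5] is
$$
\begin{aligned}
x_{n+1}&=\alpha f(z_n)+y_n, & y_{n+1}&=y_n-\mu(x_n-\sigma),\\
z_{n+1}&=\beta f(x_n)+\omega_n, & \omega_{n+1}&=\omega_n-\nu(z_n-\rho),
\end{aligned}\tag{2}
$$
with $\alpha,\beta>0$ and $\mu,\nu\in(0,1)$. The extension to $N\ge2$ neurons proposed there is
$$
x^j_{n+1}=\sum_{i\ne j}\alpha_i f(x^i_n)+y^j_n,\qquad y^j_{n+1}=y^j_n-\mu_j(x^j_n-\sigma_j), \tag{3}
$$
with $\alpha_j>0$ and $\mu_j\in(0,1)$. System (2) is the case $N=2$.

Let $J$ be the matrix of ones, and set $W=(J-I)\operatorname{diag}(\alpha_j)$, $M=\operatorname{diag}(\mu_j)$ and $F(x)=(f(x^j))_j$. When discussing (3) we write $\sigma=(\sigma_j)_j$. The unique fixed point is $P=(\sigma,\sigma-WF(\sigma))$.

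Put $\xi_n=x_n-\sigma$. Eliminating $y_n=x_{n+1}-WF(x_n)$ gives
$$
\xi_{n+2}-\xi_{n+1}+M\xi_n=W\big(F(x_{n+1})-F(x_n)\big).
$$
For $\mu\in(0,1)$ the roots of $\lambda^2-\lambda+\mu$ lie in the open unit disc. Hence
$$
T(\lambda)=\operatorname{diag}\big(t_{\mu_j}(\lambda)\big),\qquad t_\mu(\lambda)=\frac{\lambda-1}{\lambda^2-\lambda+\mu},\qquad |\lambda|=1,
$$
defines a bounded Fourier multiplier $T$ on $\ell^2=\ell^2(\mathbb Z,\mathbb R^N)$, where $\lambda$ is the symbol of the shift. A sequence $\xi\in\ell^2$ comes from a complete orbit if and only if
$$
\xi=TW\big(F(\sigma+\xi)-F(\sigma)\big). \tag{4}
$$
Such an orbit tends to $P$ in both time directions. The linearization of (4) is
$$
v=TW\operatorname{diag}\big(f'(x^j_n)\big)\,v. \tag{5}
$$

Let $A=W\operatorname{diag}(f'(\sigma_j))$. Eliminating the slow components from the eigenvalue problem shows that $P$ is hyperbolic exactly when $I-T(\lambda)A$ is invertible for all $|\lambda|=1$. In that case we set $\Gamma=(I-TA)^{-1}$. If moreover all $\sigma_j\neq0$, then (4) reads $\xi=TAu$, or equivalently
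$$
u=\Gamma(u-\xi),\qquad\text{where}\quad u^j_n=\frac{f(x^j_n)-f(\sigma_j)}{f'(\sigma_j)}. \tag{6}
$$
For $\lambda=e^{i\theta}\neq1$ we will use the identity
$$
h_\mu:=\frac1{t_\mu}=\lambda+\frac{\mu}{\lambda-1}=\lambda-\frac\mu2-i\mu\tau,\qquad \tau=\frac12\cot\frac\theta2. \tag{7}
$$
The $L^2$ norms of symbols are taken with respect to $d\theta/2\pi$.

## 3. Devaney chaos under cross-coupling

### 3.1. Homoclinic orbits

We use Marotto's notion in its homoclinic form.

**Definition 1** (Marotto [4]). A fixed point $p_0$ of $R$ is a *snap-back repeller* (SPR) if both eigenvalues of $DR(p_0)$ have modulus greater than one and there is a complete orbit $(q_n)$ such that:

- $q_n\to p_0$ as $n\to-\infty$;
- $q_{k-1}\ne p_0=q_k$ for some $k$;
- $\det DR(q_n)\neq0$ for all $n$.

If $q_0$ lies in a repelling neighborhood of $p_0$, it is called the returning point and $k$ is called the order.

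**Definition 2** (Shiraiwa–Kurata [6]). A hyperbolic fixed point $P$ of a $C^1$ map $C$ is a *generalized snap-back repeller* (GSPR) if there are $q\in W^u_{loc}(P)\setminus\{P\}$ and $k\geq1$ such that $C^k$ embeds a neighborhood of $q$ in $W^u_{loc}(P)$ as a disc meeting $W^s_{loc}(P)$ transversally at $C^k(q)$.

**Theorem 1** (Hale–Lin [12]; Steinlein–Walther [13]). *Let $C$ be a $C^1$ map of $\mathbb R^d$, not necessarily invertible, with a GSPR. Then some power of the shift on complete orbits of $C$ is conjugate to the full two-shift on a set that is compact in the product topology.*

**Remark 1.** Project this set to time zero and take the union of the finitely many iterates of the projection. The result is a compact invariant set that is transitive, has dense periodic points and has positive entropy. It is infinite, so it is also sensitive [14]. Thus a GSPR implies Devaney chaos.

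**Lemma 1.** *Let $P$ be hyperbolic. Suppose that (4) has a solution $\xi\in\ell^2\setminus\{0\}$ for which (5) has only the zero solution in $\ell^2$. Then $P$ is a GSPR.*

*Proof.* Let $C$ be the map (3). The orbit of $\xi$ contains a point $q\in W^u_{loc}\setminus\{P\}$ whose past stays in $W^u_{loc}$, and $C^k(q)\in W^s_{loc}$ for large $k$.

Suppose that $DC^k(q)$ sends a vector tangent to $W^u_{loc}$ to a vector tangent to $W^s_{loc}$. This vector extends to a solution of the variational equation that decays exponentially in both directions. Its fast component solves (5), so it vanishes, and then the slow component vanishes too.

Therefore $DC^k(q)$ is injective on $T_qW^u_{loc}$, and its image meets the tangent space of $W^s_{loc}$ only at zero. The dimensions are complementary, so the intersection is transversal. ∎

The next lemma uses the evenness of $f$. It produces an orbit on which one neuron jumps once from near $\sigma_i$ to near $-\sigma_i$.

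**Lemma 2.** *For every compact set $\Sigma\subset\mathbb R\setminus\{0\}$ and every $\Lambda\geq1$ there is $\varepsilon=\varepsilon(\Sigma,\Lambda)>0$, independent of $N$, with the following property. Suppose that all $\sigma_j\in\Sigma$ and that $P$ is hyperbolic. Suppose also that there are an index $i$ and a matrix $\Delta=\operatorname{diag}(d_j)$, with $d_j\ge d_i=1$, such that*
$$
\sup_{|\lambda|=1}\|\Delta\Gamma(\lambda)\Delta^{-2}\|\le\Lambda,\qquad \|\Delta\Gamma e_i\|_{L^2}\le\varepsilon, \tag{8}
$$
*in Euclidean norms. Then $P$ is a GSPR.*

*Proof.* Let $\varphi_j$ be the local inverse of $t\mapsto(f(t)-f(\sigma_j))/f'(\sigma_j)$ with $\varphi_j(0)=\sigma_j$. Then $\varphi_j'(0)=1$. There are $\delta_0\in(0,1]$ and $L\ge1$, depending only on $\Sigma$, such that on $[-\delta_0,\delta_0]$ the function $\varphi_j$ has the sign of $\sigma_j$ and $|\varphi_j|,|\varphi_j'|,|\varphi_j''|\le L$. The function $\eta_j(t)=t+\sigma_j-\varphi_j(t)$ satisfies $\eta_j(0)=0$ and $|\eta_j'(t)|\le L|t|$. Set
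$$
\delta=\min\{\delta_0,1/(4\Lambda L)\},\qquad \varepsilon=\delta/(8L),\qquad \|u\|_\Delta=\|\Delta u\|_{\ell^2}.
$$
For $\|u\|_\Delta\le\delta$ define $x^j_n=\varphi_j(u^j_n)$, with the single exception $x^i_0=-\varphi_i(u^i_0)$. Since $f$ is even, $u$ and $x$ are related as in (6). Equation (6) becomes
$$
u=\Psi(u):=\Gamma\eta(u)+2\varphi_i(u^i_0)\,\Gamma(\mathbf 1_{\{0\}}e_i),
$$
where $\eta$ acts componentwise and $\mathbf 1_{\{0\}}$ is the unit impulse at time zero.

On the ball we have $d_j|\eta_j'(u^j_n)|\le L\delta$, so $\|\Delta^2D\eta(u)v\|_{\ell^2}\le L\delta\|v\|_\Delta$. By (8) and Plancherel's theorem,
$$
\|D\Psi(u)\|_\Delta\le\Lambda L\delta+2L\varepsilon\le\tfrac12,\qquad \|\Psi(0)\|_\Delta\le2L\varepsilon=\delta/4.
$$
Thus $\Psi$ has a fixed point $u$ in the ball. It gives a solution of (4), which is nonzero because $x^i_0$ and $\sigma_i$ have opposite signs.

If $v\in\ell^2$ solves (5), then $\dot u^j_n=f'(x^j_n)v^j_n/f'(\sigma_j)$ satisfies $\dot u=\Gamma(\dot u-v)=D\Psi(u)\dot u$. Hence $\dot u=0$. Since no $x^j_n$ vanishes, $v=0$, and Lemma 1 applies. ∎

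### 3.2. The main theorem

For $\sigma<0$ define
$$
m_\sigma=\max\{4,1+\sigma^2\},\qquad \alpha_c(\sigma)=\frac{(1+\sigma^2)\,m_\sigma}{2|\sigma|}.
$$

**Theorem 2.** *Consider system (2).*

*(i) If $\sigma\rho>0$, there is a constant $K(\sigma,\rho)$ such that $P$ is a GSPR whenever $\alpha\beta\ge K(\sigma,\rho)$, for all $\mu,\nu\in(0,1)$.*

*(ii) If $\sigma,\rho<0$ and*
$$
\alpha\beta>\alpha_c(\sigma)\,\alpha_c(\rho), \tag{9}
$$
*there is $\bar\mu=\bar\mu(\alpha,\beta,\sigma,\rho)>0$ such that $P$ is a GSPR for all $\mu,\nu\in(0,\bar\mu)$.*

*In both cases (2) is Devaney chaotic on a compact invariant set of positive entropy. No condition is imposed on the ratios $\alpha/\beta$ and $\mu/\nu$.*

*Proof.* Put
$$
a=\alpha f'(\rho),\qquad b=\beta f'(\sigma),\qquad \kappa=\sqrt{ab},\qquad \Pi=(1+\mu|\tau|)(1+\nu|\tau|).
$$
By Lemma 3 in Appendix A, if $\kappa^2\ge(1+\delta)(1+\frac\mu2)(1+\frac\nu2)$ with $\delta>0$, then $P$ is hyperbolic and
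$$
|\Gamma_{11}|=|\Gamma_{22}|\le\frac{c\,\Pi}{\kappa^2+\Pi},\qquad
|\Gamma_{12}|\le\frac{c\,|a|(1+\nu|\tau|)}{\kappa^2+\Pi},\qquad
|\Gamma_{21}|\le\frac{c\,|b|(1+\mu|\tau|)}{\kappa^2+\Pi}, \tag{10}
$$
where $c$ depends only on $\delta$. Steps 1 and 2 prove (i), and Steps 3 and 4 prove (ii).

*Step 1: bounds uniform in the rates.* Assume $\kappa^2\ge9/2$, so that (10) holds with $\delta=1$. After exchanging the neurons if necessary, assume $\nu\ge\mu$. Set
$$
r=\min\{\kappa,\sqrt{\nu/\mu}\}\ge1,\qquad g=\frac{r|a|}{\kappa},\qquad \vartheta=\min\Big\{1,\frac{1+|\tau|}{\kappa}\Big\}.
$$
We have $1+\nu|\tau|\le\min\{\Pi,\sqrt{\nu\Pi/\mu}\}$, $\ \mu|\tau|\le\sqrt{\mu\Pi/\nu}$, and $2\kappa\sqrt\Pi\le\kappa^2+\Pi$. Therefore
$$
\frac{\kappa(1+\nu|\tau|)}{\kappa^2+\Pi}\le\min\Big\{r,\frac{1+|\tau|}\kappa\Big\}\le r\vartheta,\qquad
\frac{\kappa(1+\mu|\tau|)}{\kappa^2+\Pi}\le\frac1\kappa+\frac12\sqrt{\frac\mu\nu}\le\frac3{2r}.
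$$
Also $\Pi/(\kappa^2+\Pi)\le\vartheta$ and $|b|/\kappa=\kappa/|a|$. So there is an absolute constant $c_0\ge1$ such that
$$
|\Gamma_{11}|=|\Gamma_{22}|\le c_0\vartheta,\qquad|\Gamma_{12}|\le c_0g\vartheta,\qquad|\Gamma_{21}|\le c_0/g.
$$
The number $e(\kappa)=\|\vartheta\|_{L^2}$ depends only on $\kappa$. By dominated convergence it tends to zero as $\kappa\to\infty$.

*Step 2: choice of the neuron that jumps.* Let $\Sigma=\{\sigma,\rho\}$, and fix $g_0\ge1$ with $c_0/\sqrt{g_0}\le\frac12\varepsilon(\Sigma,2c_0)$.

If $g\ge g_0$, take $i=1$ and $\Delta=\operatorname{diag}(1,\sqrt g)$. Every entry of $\Delta\Gamma\Delta^{-2}$ is bounded by $c_0$, and
$$
\|\Delta\Gamma e_1\|_{L^2}\le c_0e(\kappa)+c_0/\sqrt{g_0}.
$$
Thus (8) holds with $\Lambda=2c_0$ for large $\kappa$.

If $g<g_0$, take $i=2$ and $\Delta=\operatorname{diag}(d,1)$, with $d=\max\{1,g^{-1/2}\}$. Then $dg\le g_0$ and $gd^2\ge1$. Every entry of $\Delta\Gamma\Delta^{-2}$ is bounded by $c_0g_0$, and
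$$
\|\Delta\Gamma e_2\|_{L^2}\le2c_0g_0\,e(\kappa).
$$
Thus (8) holds with $\Lambda=2c_0g_0$ for large $\kappa$.

In both cases the required size of $\kappa$ depends only on $\Sigma$. Since $\kappa^2=\alpha\beta f'(\sigma)f'(\rho)$, Lemma 2 gives (i).

*Step 3: a homoclinic orbit at zero rates.* For $\mu=\nu=0$ we have $t_0=\lambda^{-1}$, and (4) becomes
$$
x_{n+1}=U(z_n):=\sigma+\alpha\big(f(z_n)-f(\rho)\big),\qquad z_{n+1}=V(x_n):=\rho+\beta\big(f(x_n)-f(\sigma)\big).
$$
Define
$$
\mathcal A=\frac{U(0)-\sigma}{|\sigma|}=\frac{\alpha\rho^2}{(1+\rho^2)|\sigma|},\qquad
\mathcal B=\frac{V(0)-\rho}{|\rho|}=\frac{\beta\sigma^2}{(1+\sigma^2)|\rho|}.
$$
Condition (9) says that $\mathcal{AB}>m_\sigma m_\rho/4$. Consequently
$$
\mathcal{AB}>\max\{m_\sigma,m_\rho\},\qquad \kappa^2=\frac{4\mathcal{AB}}{(1+\sigma^2)(1+\rho^2)}>1.
$$
By symmetry assume $\mathcal A\ge\mathcal B$, so that $\mathcal A>2$. Let $\bar x$ be the largest point of $[\sigma,0]$ where $V\le0$, and let $G=U\circ V$. Then $G(\sigma)=\sigma$, $G'(\sigma)=\kappa^2$, and $G'>0$ on $[\sigma,\bar x)$.

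We claim that $G(\bar x)>|\sigma|$. If $\mathcal B\ge1$, then $V(\bar x)=0$ and $G(\bar x)=\sigma+\mathcal A|\sigma|>|\sigma|$. If $\mathcal B<1$, then $\bar x=0$ and $V(0)=\rho s$, with $s=1-\mathcal B\in(0,1)$. In this case
$$
G(0)-\sigma=|\sigma|\,\frac{\mathcal{AB}\,(1+s)}{1+\rho^2s^2}>|\sigma|\,\frac{m_\rho(1+s)}{1+\rho^2s^2}\ge2|\sigma|.
$$
The last inequality follows by convexity, since $2(1+\rho^2s^2)\le m_\rho(1+s)$ holds at $s=0$ and at $s=1$.

Next we show that $G(x)>x$ on $(\sigma,\bar x]$, using Singer's minimum principle [15]. The Schwarzian derivative of $f$ is $-3/(2x^2)$, so that of $G$ is negative on $[\sigma,\bar x)$. Hence $G'$ has no interior local minimum there. Suppose that $G(x)\le x$ for some $x\in(\sigma,\bar x)$. The mean value theorem then gives a point of $(\sigma,x)$ where $G'\le1$, and a point of $(x,\bar x)$ where $G'>1$. As $G'(\sigma)>1$, this produces such a minimum, a contradiction.

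The preimages $G^{-j}(-\sigma)\in(\sigma,\bar x)$, $j\ge1$, therefore decrease to $\sigma$, and they do so exponentially. Set
$$
x_0=-\sigma,\qquad x_{-2j}=G^{-j}(-\sigma),\qquad z_{-2j+1}=V(x_{-2j})\quad(j\ge1),
$$
and let all other terms be $x_n=\sigma$, $z_n=\rho$. This defines a nonzero solution $\xi^\circ\in\ell^2$ of (4).

No $x_n$ or $z_n$ vanishes, so (5) is an invertible recursion along this orbit. For $n\ge1$ it gives $v_{n+2}=\kappa^2v_n$. Thus it has no nonzero solution in $\ell^2$.

*Step 4: continuation to positive rates.* Write $\Gamma_{\mu,\nu}$ for $\Gamma$. The operator $\Gamma_{0,0}$ is also defined, because $\kappa>1$. For all small $\mu,\nu$, (10) holds with a fixed $\delta$, so $P$ is hyperbolic and the operators $\Gamma_{\mu,\nu}$ are uniformly bounded. As $(\mu,\nu)\to(0,0)$, their symbols converge at every $\lambda\ne1$. Hence $\Gamma_{\mu,\nu}\to\Gamma_{0,0}$ strongly on $\ell^2$.

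Regard $u$ in (6) as a function of $\xi$, and put $\mathcal N(\xi)=u(\xi)-\xi$. Then (6) becomes
$$
\Phi_{\mu,\nu}(\xi):=\xi-(\Gamma_{\mu,\nu}-I)\mathcal N(\xi)=0,
$$
and the kernel of $D\Phi_{\mu,\nu}(\xi)$ consists of the $\ell^2$ solutions of (5).

The operator $D\mathcal N(\xi^\circ)$ is multiplication by a sequence tending to zero, so it is compact. By Step 3 and the Fredholm alternative, $D\Phi_{0,0}(\xi^\circ)$ is invertible. Strong convergence is uniform on compact sets, so
$$
\Phi_{\mu,\nu}(\xi^\circ)\to0,\qquad \|D\Phi_{\mu,\nu}(\xi^\circ)-D\Phi_{0,0}(\xi^\circ)\|\to0.
$$
Moreover $D\Phi_{\mu,\nu}$ is Lipschitz uniformly in $\mu,\nu$, since $f''$ is bounded.

It follows that, for small $\mu,\nu$, the map $\xi\mapsto\xi-D\Phi_{0,0}(\xi^\circ)^{-1}\Phi_{\mu,\nu}(\xi)$ sends a fixed small ball around $\xi^\circ$ into itself and has derivative of norm at most $1/2$ there. We may take the ball so small that it excludes $0$. The fixed point is a zero of $\Phi_{\mu,\nu}$ with invertible derivative, and Lemma 1 gives (ii).

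The last assertion follows from Remark 1. ∎

We now show that $\alpha_c$ is the threshold for a single neuron.

**Proposition 1.** *If (1) has an SPR for arbitrarily small $\mu$, then $\sigma<0$ and $\alpha\ge\alpha_c(\sigma)$. Conversely, if $\sigma<0$ and $\alpha>\alpha_c(\sigma)$, then (1) has an SPR for all small $\mu$.*

*Proof.* Section 2 applies to (1) with $N=1$ and $W=\alpha$. Let $a=\alpha f'(\sigma)$. The characteristic polynomial at $p_0$ is $\lambda^2-(1+a)\lambda+a+\mu$, and its value at $1$ is $\mu>0$. Both roots lie outside the unit circle exactly when $a>1-\mu$. An SPR for arbitrarily small $\mu$ therefore forces $\sigma<0$ and $\alpha\ge(1+\sigma^2)^2/(2|\sigma|)$.

Let $\mu\le1/4$, and let $0<\lambda_2\le\frac12\le\lambda_1<1$ be the roots of $\lambda^2-\lambda+\mu$. The factorization
$$
t_\mu=\Big(1-\frac{1-\lambda_1}{\lambda-\lambda_1}\Big)\frac1{\lambda-\lambda_2}
$$
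shows that the convolution kernel of $t_\mu$ has $\ell^1$ norm at most $4$. By (4), the orbit $q_n=(x_n,y_n)$ satisfies $|x_n-\sigma|\le4\alpha$.

The conditions $R(q_{k-1})=p_0$ and $q_{k-1}\neq p_0$ give
$$
\alpha(x_{k-1}+\sigma)=\mu(1+x_{k-1}^2)(1+\sigma^2),\qquad\text{so}\quad x_{k-1}>|\sigma|. \tag{11}
$$
On the other hand,
$$
x_{k-1}\le\alpha+y_{k-2}\le\alpha+\sigma-\alpha f(\sigma)+8\alpha\mu.
$$
Letting $\mu\to0$ yields $\alpha\ge2(1+\sigma^2)/|\sigma|$. The larger of the two lower bounds is $\alpha_c(\sigma)$.

Conversely, let $\alpha>\alpha_c(\sigma)$. The map $G(x)=\sigma+\alpha(f(x)-f(\sigma))$ satisfies $G'(\sigma)=a>1$ and $G(0)>|\sigma|$. The argument of Step 3, with $\bar x=0$, gives a homoclinic orbit at $\mu=0$ for which (5) has no nonzero $\ell^2$ solution. The symbol $\Gamma=h_\mu/(h_\mu-a)$ is bounded by $1+a/(a-1)$, because $\operatorname{Re}h_\mu\le1$. So Step 4 applies.

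Since $p_0$ is repelling, the continued orbit lands on $p_0$. A kernel vector of the earliest singular $DR(q_n)$ would extend to a nonzero $\ell^2$ solution of the variational equation. Hence all the determinants are nonzero. ∎

Theorem 2(ii) and Proposition 1 give a preservation result for different neurons.

**Corollary 1.** *Suppose that the Rulkov maps with parameters $(\alpha,\sigma)$ and $(\beta,\rho)$ each have an SPR, of any order, for arbitrarily small rates. Unless $(\alpha,\beta)=(\alpha_c(\sigma),\alpha_c(\rho))$, their cross-coupling has a GSPR for all small $\mu,\nu$.*

**Remark 2.** For $\sigma=\rho=-1$, the single-neuron threshold is $4$ and (9) reads $\alpha\beta>16$. An arbitrarily weak neuron can thus be compensated by a strong one.

Some lower bound on $\alpha\beta$ is necessary. For $\mu,\nu\le1/4$, the kernel bound above and $\sup|f'|^2=27/64$ give $\|x-\sigma\|_\infty\le\frac{27}4\alpha\beta\|x-\sigma\|_\infty$ in (4). So there is no homoclinic orbit when $\alpha\beta<4/27$.

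### 3.3. Identical neurons

**Theorem 3.** *Let $\alpha=\beta$, $\mu=\nu\in(0,1)$ and $\sigma=\rho$. Suppose that (1) has an SPR with orbit $q_n=(x_n,y_n)$ as in Definition 1, and put $a=\alpha f'(\sigma)$ and $a_n=\alpha f'(x_n)$. Then $(q_n,q_n)$ makes $P$ a GSPR of (2) in each of the following cases:*

*(a) $a<1+\mu/2$;*

*(b) $a>1+\mu/2$ and $a_n\ge1$ for all $n\le k-2$;*

*(c) $|a_n|\ge1+2\sqrt\mu$ for all $n$.*

*Proof.* Along the diagonal, the variational equation splits into a symmetric part, governed by $DR(q_n)$, and an antisymmetric part
$$
v_{n+1}=-a_nv_n+w_n,\qquad w_{n+1}=w_n-\mu v_n. \tag{12}
$$
The symmetric part has no nonzero $\ell^2$ solution, since $p_0$ is repelling and every $DR(q_n)$ is invertible.

At $P$, the characteristic polynomial of (12) is $\lambda^2-(1-a)\lambda+\mu-a$. Its values at $1$ and $-1$ are $\mu$ and $2+\mu-2a$. Recall that $a>1-\mu$. In case (a) both roots lie in the open unit disc, so a solution that is bounded as $n\to-\infty$ vanishes.

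In cases (b) and (c) the roots satisfy $\lambda_u<-1$ and $0<\lambda_s<1$. The slopes $w/v$ of their eigenvectors are $\mu/(1-\lambda_u)\in(0,\mu/2)$ and $\mu/(1-\lambda_s)>0$. Suppose that (12) has a nonzero $\ell^2$ solution. By the Poincaré–Perron theorem, its slope $s_n=w_n/v_n$ tends to $\mu/(1-\lambda_u)$ as $n\to-\infty$. The slope evolves by
$$
v_{n+1}=(s_n-a_n)v_n,\qquad s_{n+1}=\frac{\mu-s_n}{a_n-s_n}.
$$

In case (b), the conditions $v_n\neq0$ and $s_n\in[0,\mu]$ are preserved as long as $a_n\geq1$. So they hold at $n=k-1$. By (11) we have $a_{k-1}<0$, hence $v_k\neq0$ and $s_k\le0$. The vector $(v_k,w_k)$ is therefore not on the stable eigenline, and the solution is unbounded.

In case (c), if $|w_n|\le\sqrt\mu\,|v_n|$, then $|v_{n+1}|\ge(1+\sqrt\mu)|v_n|$ and $|w_{n+1}|\le\sqrt\mu\,|v_{n+1}|$. The solution is again unbounded.

In all cases $P$ is hyperbolic and Lemma 1 applies. ∎

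**Remark 3.** If the SPR has order two and $q_0$ is sufficiently close to $p_0$, then (a) or (b) holds whenever $a\neq1+\mu/2$. Thus Theorem 3 contains the main theorem of [5], with an empty set of singular parameters. At $a=1+\mu/2$ the point $P$ is not hyperbolic, so it cannot be a GSPR.

## 4. Cross-coupling of $N$ neurons

**Theorem 4.** *Consider system (3) with any $N\ge2$.*

*(i) Let $\Sigma$ be a compact interval not containing $0$, and let $\mu_0\in(0,1)$. There is $\alpha_0=\alpha_0(\Sigma,\mu_0)$ such that $P$ is a GSPR whenever $\sigma_j\in\Sigma$, $\mu_j\in[\mu_0,1)$ and $\alpha_j\ge\alpha_0$ for all $j$.*

*(ii) Let $\sigma_j\in\mathbb R$ and $\mu_j\in(0,1)$ be arbitrary. Put $s=\max_j|\sigma_j|$, let $L\ge3$ be odd, and set $\bar r=L(1+s)+1$. If*
$$
\min_j\alpha_j\ge2(L+2)(1+\bar r^2)^2,
$$
*then (3) has a compact forward invariant set with topological entropy at least $N(1-1/L)\log2$. In particular, it is Li–Yorke chaotic [16].*

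*Proof.* Let $B=(J-I)^{-1}=J/(N-1)-I$. This matrix is real and symmetric, with $\|B\|_2=1$ and $\|B\|_\infty<2$.

*Step 1: proof of (i).* We have $A=(J-I)D$, where the entries $D_j=\alpha_jf'(\sigma_j)$ of the diagonal matrix $D$ all have the same sign. Put $D_*=\min_j|D_j|$ and $|v|_*^2=\sum_j\mu_j|D_j||v_j|^2$. Take $\alpha_0$ so large that $\mu_0D_*\ge3$.

Fix $\lambda\ne1$ on the unit circle. Suppose that $(I-T(\lambda)A)p=m$ in $\mathbb C^N$, and put $v=p-m$. By (7),
$$
D(v+m)=B\big(\lambda I-\tfrac12M-i\tau M\big)v. \tag{13}
$$
Take the real part of the inner product with $Mv$. The term containing $\tau$ drops out, because $\langle Mv,BMv\rangle$ is real. Thus
$$
|v|_*^2\le|v|_*|m|_*+\tfrac32|v|^2\le|v|_*|m|_*+\tfrac12|v|_*^2.
$$
This gives $|v|_*\le2|m|_*$ and $|p|_*\le3|m|_*$. Since also $T(1)=0$, the point $P$ is hyperbolic. Equation (13) further gives
$$
|p|_*\le\frac{(\frac32+|\tau|)\,|v|}{\sqrt{D_*}}\le\frac{3+2|\tau|}{\sqrt{\mu_0}\,D_*}\,|m|_*.
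$$

Choose the index $i$ that minimizes $\mu_j|D_j|$, and set $d_j^2=\mu_j|D_j|/(\mu_i|D_i|)$. Then
$$
\|\Delta\Gamma\Delta^{-2}\|\le3,\qquad|\Delta\Gamma e_i|\le\min\Big\{3,\frac{3+2|\tau|}{\sqrt{\mu_0}\,D_*}\Big\}.
$$
The last function tends to zero in $L^2$ as $D_*\to\infty$, so Lemma 2 applies for large $\alpha_0$.

*Step 2: a graph transform.* We now prove (ii), using maximum norms. Put $r=\bar r-1$ and $Q=[-\bar r,\bar r]^N$. For $e\in\{\pm1\}^N$ let
$$
Q_e=\{x:\ e_jx^j\in[r-1,r+1]\ \text{for all }j\}.
$$
On $[r-1,r+1]$ we have $|f'|\ge l:=2\bar r/(1+\bar r^2)^2$. The hypothesis gives
$$
\|W^{-1}\|_\infty\le\frac{l}{(2L+4)\bar r}.
$$
Consider a graph $y=-f(r)W\mathbf 1+\gamma(x)$ over $Q$, where $\gamma$ is $1$-Lipschitz and $|\gamma|\le(2L+3)\bar r$. Its point over $x$ is mapped to a point over $x'\in Q$ exactly when
$$
F(x)=f(r)\mathbf 1+W^{-1}\big(x'-\gamma(x)\big).
$$
The right side is within $l$ of $f(r)\mathbf 1$. Inverting $F$ on $Q_e$ therefore gives a self-map of $Q_e$, which is $\frac13$-Lipschitz in each of $x$ and $x'$. Its fixed point $x=\psi(x')$ is $\frac12$-Lipschitz in $x'$.

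So, for every $e$, the image of the part of the graph over $Q_e$ contains a new graph over $Q$, given by
$$
\tilde\gamma=\gamma\circ\psi-M(\psi-\sigma).
$$
This function is again $1$-Lipschitz. Along any $L$ consecutive steps, each slow variable moves by at most $L(\bar r+s)\le(L+1)\bar r$.

*Step 3: control of the slow variables.* Start from $\gamma=0$ and proceed in blocks of $L$ steps. Suppose that $|\gamma|\le(L+2)\bar r$ at the start of a block. Then Step 2 applies throughout the block, for any choice of signs.

If $\gamma^j(0)\ge0$, give neuron $j$ any word of $L$ signs with a majority of plus signs. Over the block,
$$
\sum_n(x^j_n-\sigma_j)\ge r-L-Ls=0,
$$
so $y^j$ does not increase in total. Also $\gamma^j\ge-\bar r$ at the start of the block, by the Lipschitz bound. Hence $|\gamma^j|\le(L+2)\bar r$ at its end. If $\gamma^j(0)<0$, use a majority of minus signs and argue symmetrically.

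Each block thus offers $2^{N(L-1)}$ choices, and the construction continues forever. By compactness, every infinite sequence of choices is realized by an orbit that stays in one fixed compact set and has $x_n\in\bigcup_eQ_e$ for all $n\geq 0$. The points with these two properties form a compact forward invariant set.

The boxes $Q_e$ are at mutual distance at least $4$. This set therefore contains $2^{N(L-1)m}$ separated orbit segments of length $Lm$ for every $m$, which proves the entropy bound. ∎

## 5. Conclusions

We proved that the cross-coupling of two different Rulkov neurons with currents of the same sign has a GSPR whenever the product of the gains is large, uniformly in both rates. For small rates and negative currents, the sufficient condition is explicit and shows that snap-back chaos of the separate neurons survives the coupling. For identical neurons, no parameters have to be discarded in the theorem of [5]. Networks of any size are Devaney chaotic under the conditions of Theorem 4(i), and have entropy proportional to $N$ under those of Theorem 4(ii).

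Some questions remain. We have not computed the best constant $K(\sigma,\rho)$, and (9) is not claimed to be necessary. For $\sigma\rho\le0$ we obtain positive entropy when both gains are large, but not a GSPR. Finally, the invariant sets found here need not attract, so the strange attractor suggested by the simulations in [5] is still unproved.

## Appendix A. Computational details in the proof of Theorem 2

**Lemma 3.** *Let $m_0=(1+\frac\mu2)(1+\frac\nu2)$, and suppose that $\kappa^2=ab\ge(1+\delta)m_0$ with $\delta>0$. Then $P$ is hyperbolic and (10) holds for $\lambda\neq1$, with $c=\frac94(7+4/\delta)$.*

*Proof.* For $\lambda=e^{i\theta}\ne1$ put
$$
w=h_\mu h_\nu=\lambda^2+(\mu+\nu)\frac{\lambda}{\lambda-1}+\frac{\mu\nu}{(\lambda-1)^2}.
$$
Since $1/(\lambda-1)=-\frac12-i\tau$, we obtain
$$
\operatorname{Re}w=\cos2\theta+\frac{\mu+\nu}2+\frac{\mu\nu}4-\mu\nu\tau^2,\qquad
\operatorname{Im}w=\sin2\theta-(\mu+\nu-\mu\nu)\tau.
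$$
Let $E=|w-\kappa^2|$. Using $\mu\nu\le(\mu+\nu)/2$, we find
$$
E\ge\kappa^2-m_0+\mu\nu\tau^2,\qquad E\ge\tfrac12(\mu+\nu)|\tau|-1.
$$
Hence $\kappa^2\le(1+1/\delta)E$ and $\Pi=1+(\mu+\nu)|\tau|+\mu\nu\tau^2\le3+3E$. As $\kappa>1$,
$$
\kappa^2+\Pi\le4\kappa^2+3E\le(7+4/\delta)E.
$$
In particular $w\ne\kappa^2$. Together with $T(1)=0$, this shows that $P$ is hyperbolic. Finally,
$$
\Gamma=\begin{pmatrix}1&-a\,t_\mu\\-b\,t_\nu&1\end{pmatrix}^{-1}=\frac1{w-\kappa^2}\begin{pmatrix}w&a\,h_\nu\\b\,h_\mu&w\end{pmatrix},
$$
and (7) gives $|h_\mu|\le\frac32(1+\mu|\tau|)$ and $|h_\nu|\le\frac32(1+\nu|\tau|)$. The bounds (10) follow. ∎
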